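\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cnn}{\mathcal{N}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Gorenstein zero-schemes and liaison of general points]{Arithmetically Gorenstein Zero-Schemes of projective $N$-space and the Liaison of General Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arithmetically Gorenstein sets of $d$ points in $\PP^N$ depend on at most $d+o(d)$ parameters, for every fixed $N$, and that this is asymptotically sharp. Consequently a Gorenstein link multiplies the degree of a large general set of points by at least $N-1-o(1)$. For every $N\geq 3$ such a set has no descending Gorenstein link or biliaison. We also bound whole chains of links: if links of degrees $d_i$ join $n$ general points to a complete intersection, then $\sum d_i^{1-1/N}\geq n/2^{N+4}$. The proofs use traces of differential forms in place of a structure theorem.
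\end{abstract}

\maketitle

\section{Introduction}

A subscheme of $\PP^N$ is called glicci if finitely many links by arithmetically Gorenstein (AG) schemes lead from it to a complete intersection. In codimension $2$ every arithmetically Cohen--Macaulay (ACM) subscheme has this property, and Gaeta's theorem provides links that simplify the scheme at each step \cite{PS}. Whether all ACM subschemes are glicci was asked in \cite{KMMNP}, and since \cite{H} general sets of points have been the main test case.

Hartshorne, Sabadini and Schlesinger \cite{HSS} proved that the degree of $n\geq56$ general points in $\PP^3$ cannot be lowered by a Gorenstein link or biliaison. Eisenbud, Hartshorne and Schreyer \cite{EHS} found all direct links between general sets of points in $\PP^3$. Migliore and Nagel \cite{MN} showed that points lying in a hyperplane are glicci, and a recent preprint of Somasundaram \cite{So} proves that all zero-schemes in $\PP^N$ are glicci.

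It remains to understand how much of Gaeta's theorem survives: how large must the links be, and how many are needed? The obstructions in \cite{HSS} and \cite{EHS} concern a single step in $\PP^3$. They rest on the structure theorem of Buchsbaum and Eisenbud, and no comparable parametrization of Gorenstein ideals is known in higher codimension. We obtain lower bounds in every codimension, for arbitrary and possibly nonreduced links. The ground field is algebraically closed of characteristic zero, and asymptotic statements refer to fixed $N$.

\begin{thm}[Theorems \ref{link} and \ref{bil}]\label{A}
Let $W$ be a general set of $n$ points in $\PP^N$, $N\geq3$. Every scheme directly G-linked to $W$ has degree at least
$$(N-1)n-O\bigl(n^{1-1/(2N)}\bigr).$$
If $n\geq4^{N(N+5)}$, neither a Gorenstein link nor an elementary biliaison lowers the degree of $W$.
\end{thm}

The second result allows the degree to go up before it comes down.

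\begin{thm}[Theorem \ref{chain}]\label{B}
Let $W$ be a general set of $n$ points on a variety $Y\subseteq\PP^N$ of dimension at least $2$. If $l\geq1$ links by AG schemes of degrees $d_1,\dots,d_l$ lead from $W$ to a complete intersection, or to any AG scheme, then
$$\sum_{i=1}^l d_i^{\,1-1/N}\ \geq\ \frac{n}{2^{N+4}}.$$
\end{thm}

Thus a chain of bounded length must contain a link whose degree is at least of order $n^{N/(N-1)}$, and a chain of links of degree $O(n)$ must have length at least of order $n^{1/N}$. When $Y$ is a hyperplane, the construction of \cite{MN} attains the bound up to a constant factor (Example \ref{sharp}).

Behind these theorems is a study of how AG zero-schemes move. For $N=3$ the dimension of the family with a given $h$-vector is known; see \cite[Corollary 5.3]{HSS} and the references there. For arbitrary $N$, Kreuzer, Long and Robbiano \cite{KLR} describe the AG locus algorithmically. We determine its dimension to first order.

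\begin{thm}[Corollary \ref{dim}]\label{C}
The zero-cycles of the AG zero-schemes of degree $d$ in $\PP^N$ form a set of dimension at most
$$d+2^{N+4}d^{\,1-1/(2N)}.$$
The locus of AG sets of $d$ distinct points has dimension $d+o(d)$.
\end{thm}

So of the $Nd$ parameters of $d$ points, the Gorenstein condition leaves only one per point. In particular an AG scheme of degree $d$ contains at most $d/N+o(d)$ general points. Finding this number in $\PP^3$ is one of the two questions singled out in the introduction of \cite{HSS}.

The method adapts Mumford's use of induced differential forms on families of zero-cycles \cite{Mu}. Projective space has no holomorphic forms of positive degree, so we use polynomial forms on an affine chart. In sections 2 and 3 we show that the traces of such forms of low degree vanish on a family of AG schemes once $o(d)$ parameters are held fixed. Section 4 contains the linear algebra that turns this vanishing into the dimension bound of section 5. In section 6 we apply the same linear algebra to curves through general points. The applications to liaison are in section 7.

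\section{The moments of an AG zero-scheme}

Notation: $k$ is the ground field, $N\geq2$, and varieties are irreducible. We use the terminology of \cite[\S2]{HSS} and \cite{M}. For an ACM scheme $X$ we write $h_X$ for the $h$-vector and $b(X)$ for the last degree in which it is nonzero. If zero-schemes $W$ and $W'$ are G-linked by $Z$, their cycles satisfy $[Z]=[W]+[W']$. We call $\deg Z$ the degree of the link.

It is convenient to replace a family by its generic member. Throughout, $K$ denotes an algebraically closed extension of $k$ of finite transcendence degree. For $k\subseteq L\subseteq K$, elements of $K$ are algebraically independent over $L$ if and only if their differentials are linearly independent in $\Omega_{K/L}$. The dual of $\Omega_{K/L}$ is the space of derivations $\Der_L(K)$.

\begin{remark}\label{generic}
Let $Y\subseteq\PP^N_k$ be a variety. Call $p_1,\dots,p_n\in Y(K)$ \emph{independent} if they lie over the generic point of $Y^n$. Inclusion of subschemes, being ACM or AG, and being linked are constructible conditions on products of Hilbert schemes, and are unaffected by field extension. Suppose that a dense set of $n$-tuples of points of $Y$ occurs in configurations of this kind drawn from finitely many products of Hilbert schemes. By Chevalley's theorem, $n$ independent points then occur in such a configuration over some $K$. All the configurations that we exclude for general points are bounded in this sense, so it suffices to exclude them for independent points.
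\end{remark}

In this section and the next, $Z\subset\PP^N_K$ is an AG zero-scheme of degree $d$, and $b=b(Z)$. Choose coordinates \emph{defined over $k$} such that $Z$ misses the hyperplane $x_0=0$. Put $P=K[x_1,\dots,x_N]$, let $I\subset P$ be the affine ideal of $Z$, and filter $A=P/I$ by degree. The graded ring $\operatorname{gr}A$ is the Artinian reduction of the homogeneous coordinate ring by $x_0$, so it is Gorenstein with socle degree $b$. Hence there is a nonzero linear form
$$\lambda:P\longrightarrow K,\qquad \lambda(I)=0,\quad\lambda(P_{\leq b-1})=0,$$
unique up to a scalar. We fix one. For reduced $Z$ it is the Cayley--Bacharach relation.

\begin{defn}
The \emph{moments} of $Z$ are the elements $\lambda_\gamma=\lambda(x^\gamma)$ of $K$. For $w\geq1$ we put
$$K_w=K_w(Z)=k\bigl(\lambda_\gamma:\ |\gamma|<b+w\bigr)\subseteq K.$$
\end{defn}

\begin{lemma}\label{stair}
A monomial ideal of colength $D$ in $P$ has at most $ND/(t+N)$ standard monomials of degree $t$.
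\end{lemma}

\begin{proof}
Count the triples $(x^\gamma,a,j)$ with $x^\gamma$ standard of degree $t$, $1\leq a\leq N$ and $0\leq j\leq\gamma_a$. Each $x^\gamma$ occurs in $t+N$ of them. For fixed $a$, the standard monomial $x^\gamma/x_a^j$ determines the triple. So there are at most $ND$ triples.
\end{proof}

The next proof uses the square of $I$ in the same way as the computation of tangent spaces to families of Gorenstein Artin algebras in \cite{IK}.

\begin{prop}\label{few}
For every $w\geq1$ we have $\trdeg_kK_w\leq3\cdot2^N\,w\,d^{\,1-1/N}$.
\end{prop}

\begin{proof}
Let $\varphi:P\to\Omega_{K/k}$ be the $K$-linear map $x^\gamma\mapsto\dd\lambda_\gamma$. Then $\trdeg_kK_w=\dim\varphi(P_{\leq b+w-1})$, and $\varphi(P_{\leq b-1})=0$. Let $\xi\in\Der_k(K)$ act on $P$ through the coefficients. For $F\in P$ we have
$$\xi(\lambda(F))=\lambda(\xi F)+\langle\varphi(F),\xi\rangle .$$
If $F\in I^2$, then both $F$ and $\xi F$ lie in $I$. Therefore $\varphi(I^2)=0$.

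Fix a monomial order refining the degree. We conclude that $\trdeg_kK_w$ is at most the number of standard monomials of $\operatorname{in}(I^2)$ of degrees $b,\dots,b+w-1$. This ideal contains the square of every monomial of $\operatorname{in}(I)$, so its colength is at most $2^Nd$. By Lemma \ref{stair},
$$\trdeg_kK_w\leq\frac{N\,2^N\,w\,d}{b+N}.$$
Finally $d\leq\binom{b+N}{N}\leq(3(b+N)/N)^N$, so $N/(b+N)\leq3d^{-1/N}$.
\end{proof}

\section{Traces of differential forms}

Let $q_1,\dots,q_r\in K^N$ be the points of the support of $Z$, with coordinates $q_{ia}$ and multiplicities $\mu_i$. Let $X_1,\dots,X_N$ be the matrices of multiplication by $x_1,\dots,x_N$ in some basis of $A$. We first express the forms induced on the cycle $\sum\mu_iq_i$ through these matrices. The formula is an elementary relative of the computation of a cycle class by differentiating a resolution \cite{AL}. It is what allows $Z$ to be nonreduced.

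Fix a field $k\subseteq L\subseteq K$. Let $\Lambda$ be the exterior algebra over $K$ on $\Omega_{K/L}\oplus K\epsilon_1\oplus\dots\oplus K\epsilon_N$. Extend the exterior derivative $\dd$ to an odd derivation of $\Lambda$ by $\dd\epsilon_a=0$.

\begin{lemma}\label{trace}
Let $c\in k^N$ and $B=\sum_a(c_aX_a+\dd X_a\,\epsilon_a)$. For every $l\geq1$,
$$\tr B^l=\sum_{i=1}^r\mu_i\Bigl(\sum_a(c_aq_{ia}+\dd q_{ia}\,\epsilon_a)\Bigr)^l .$$
\end{lemma}

\begin{proof}
Since the $X_a$ commute, we can write $X_a=QU_aQ^{-1}$ with all $U_a$ upper triangular. The $N$-tuples of corresponding diagonal entries are the points $q_i$, each occurring $\mu_i$ times. Put $E=\sum U_a\epsilon_a$ and $\theta=Q^{-1}\dd Q$. These matrices have odd entries. For an indeterminate $t$ put
$$B_t=\sum_a c_aU_a+\dd E+t(\theta E+E\theta).$$
Its entries are even, so they commute with each other. Differentiating $QEQ^{-1}$ gives $B=QB_1Q^{-1}$. The matrix $B_0$ is triangular, and $\tr B_0^l$ is the right side of the formula. It remains to see that $\tr B_t^l$ does not depend on $t$.

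The $U_a$ commute with each other, so they commute with $E$, and $E^2=0$. The latter gives $(\dd E)E=E\,\dd E$ and
$$E(\theta E+E\theta)=E\theta E=(\theta E+E\theta)E .$$
Thus $E$ commutes with $B_t$. For matrices with odd entries we have $\tr(MM')=-\tr(M'M)$. Hence
$$\tr(B_t^{l-1}\theta E)=-\tr(EB_t^{l-1}\theta)=-\tr(B_t^{l-1}E\theta),$$
and the derivative $l\tr\bigl(B_t^{l-1}(\theta E+E\theta)\bigr)$ of $\tr B_t^l$ is zero.
\end{proof}

\begin{prop}\label{vanish}
Let $w\geq2$ and $j\geq1$, and let $g\in P$ have degree less than $j(w-1)$. For all $a_1<\dots<a_j$,
$$\sum_{i=1}^r\mu_i\,g(q_i)\,\dd q_{ia_1}\wedge\dots\wedge\dd q_{ia_j}=0\qquad\text{in }\ \textstyle\bigwedge^j\Omega_{K/K_w}.$$
\end{prop}

\begin{proof}
Choose monomials $m_1,\dots,m_d$ forming a basis of $\operatorname{gr}A$. They also form a basis of $A$, and we write $x_am_v=\sum_u(X_a)_{uv}m_u$. Give the position $(u,v)$ the \emph{weight} $1+\deg m_v-\deg m_u$. We claim that the entries of $X_a$ of negative weight are zero, and that those of weight less than $w$ lie in $K_w$.

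The matrices $G=(\lambda(m_um_v))$ and $G_a=(\lambda(x_am_um_v))$ satisfy $G_a=GX_a$. Let $\Delta$ be the diagonal matrix with entries $z^{\deg m_u}$, and put
$$G(z)=z^{-b}\Delta G\Delta,\qquad G_a(z)=z^{1-b}\Delta G_a\Delta .$$
Every entry of these matrices has the form $z^{|\gamma|-b}\lambda_\gamma$. So they are polynomial in $z$, and modulo $z^w$ they are defined over $K_w$. The matrix $G(0)$ is that of the socle pairing of $\operatorname{gr}A$, and it is invertible because $\operatorname{gr}A$ is Gorenstein. Therefore
$$z\,\Delta^{-1}X_a\Delta=G(z)^{-1}G_a(z)$$
has entries in $K[[z]]$, and modulo $z^w$ it is defined over $K_w$. Its $(u,v)$ entry is $(X_a)_{uv}$ times $z$ raised to the weight of $(u,v)$. This proves the claim.

Now apply Lemma \ref{trace} with $L=K_w$ and $j\leq l<jw$. Each term of $\tr B^l$ is a product over positions $(u_1,u_2),(u_2,u_3),\dots,(u_l,u_1)$, whose weights add up to $l$. In a nonzero term all these weights are nonnegative, and a position that contributes a differential has weight at least $w$. So the coefficient of $\epsilon_{a_1}\cdots\epsilon_{a_j}$ in $\tr B^l$ is zero. On the right side of the lemma this coefficient is
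$$\pm\frac{l!}{(l-j)!}\sum_i\mu_i\Bigl(\sum_ac_aq_{ia}\Bigr)^{l-j}\dd q_{ia_1}\wedge\dots\wedge\dd q_{ia_j}.$$
The powers $(\sum c_ax_a)^{l-j}$ with $c\in k^N$ and $j\leq l<jw$ span the polynomials of degree less than $j(w-1)$, and the proposition follows.
\end{proof}

\section{Vanishing sums of decomposable forms}

Vector spaces in this section are finite dimensional over $K$. A nonzero alternating $j$-form $\omega$ on $V$ is decomposable if its kernel has codimension $j$. It is then a volume form on $V/\ker\omega$.

The following lemma is an alternating analogue of the splitting theorem of Lovitz and Petrov for product tensors \cite{LP}; see also \cite{BL}. For subspaces in general position, bounds of this type go back to the work of Chern and Griffiths on webs \cite{CG}. Our points need not be in any kind of general position, so we give a proof that does not assume it.

\begin{lemma}\label{circuit}
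Let $\omega_1,\dots,\omega_r$ be nonzero decomposable $j$-forms on $V$, with $j,r\geq1$. Suppose that $\sum\omega_i=0$ and that no proper nonempty subsum is zero. Then $\bigcap\ker\omega_i$ has codimension at most $r+j-2$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Let $j\geq2$. After dividing by the common kernel, we may regard $V$ as a subspace of $\bigoplus V_i$, where $V_i=V/\ker\omega_i$. The algebra $K^r$ acts on $\bigoplus V_i$ by scaling the summands.

Let $U\subset V$ be the dense open set of vectors $v=(v_i)$ such that no proper nonempty subsum of the contractions $\iota_v\omega_i$ is zero. Since $r\geq2$, all $v_i$ are nonzero for $v\in U$. The form $\iota_v\omega_i$ is decomposable, with kernel $\{u:u_i\in Kv_i\}$. The common kernel of these forms is therefore $F_v\cdot v$, where
$$F_v=\{f\in K^r:\ fv\in V\}.$$
By induction $\dim V-\dim F_v\leq r+j-3$. So it is enough to show that $F_v$ consists of the constant vectors for some $v\in U$.

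Shrink $U$ so that the spaces $F_v$ form a vector bundle. Take $v\in U$ and $f\in F_v$, and extend $f$ to a local section of this bundle. Differentiating the relation $fv\in V$ in the direction $u\in V$ gives
$$fu+(\partial_uf)v\in V .$$
Hence $\widetilde V=V+K^rv$ is stable under $f$. It is then stable under the characteristic function $1_S$ of any nonempty level set $S\subseteq\{1,\dots,r\}$ of $f$, because $1_S$ is a polynomial in $f$.

Regard $\sum\iota_v\omega_i$ as a $(j-1)$-form on $\bigoplus V_i$. It vanishes on $V$ and its kernel contains $K^rv$, so it vanishes on $\widetilde V$. Evaluate it on $1_Su_2,u_3,\dots,u_j$ with $u_2,\dots,u_j\in V$. We find that $\sum_{i\in S}\iota_v\omega_i$ is zero on $V$. Since $v\in U$, this forces $S=\{1,\dots,r\}$. Thus $f$ is constant.
\end{proof}

The term $j-2$ is harmless when the vanishing subsums are long. Polynomial coefficients force them to be long.

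\begin{prop}\label{isotropic}
Let $q_1,\dots,q_r$ be distinct points of $K^c$, let $\mu_1,\dots,\mu_r\in K$ be nonzero, and let $w\geq2$. Let $V$ be a subspace of $(K^c)^r$, with projections $\pi_i:V\to K^c$. Suppose that
$$\sum_{i=1}^r\mu_i\,g(q_i)\,\pi_i^*\eta=0$$
for every $j\geq2$, every alternating $j$-form $\eta$ on $K^c$, and every polynomial $g$ of degree less than $j(w-1)$. Then
$$\dim V\leq r+\frac{r}{w-1}.$$
\end{prop}

\begin{proof}
We use induction on $r$. Let $j$ be the largest rank of the maps $\pi_i$. If $j\leq1$, then $\dim V\leq r$. So let $j\geq2$, and let $J$ be the set of indices for which $\pi_i$ has rank $j$. For a general $j$-form $\eta$, the form $\omega_i=\mu_i\pi_i^*\eta$ is nonzero and decomposable with kernel $\ker\pi_i$ when $i\in J$. It is zero when $i\notin J$.

Let $\Pi$ be the space of polynomials of degree less than $j(w-1)$. For $S\subseteq J$ put
$$\Pi_S=\Bigl\{g\in\Pi:\ \sum_{i\in S}g(q_i)\omega_i=0\Bigr\}.$$
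If $1\leq|S|\leq j(w-1)$, a suitable product of $|S|-1$ polynomials of degree one lies in $\Pi$ and vanishes at all but exactly one of the points $q_i$, $i\in S$. So $\Pi_S\neq\Pi$ in this case.

Choose $g\in\Pi$ outside all those $\Pi_S$ that are proper subspaces. Then the forms $g(q_i)\omega_i$, $i\in J$, are nonzero and add up to zero, and each nonempty vanishing subsum has more than $j(w-1)$ terms. Partition $J$ into sets $S$ that index minimal vanishing subsums. By Lemma \ref{circuit}, the codimension of $\bigcap_{i\in S}\ker\pi_i$ is at most
$$|S|+j-2\leq|S|+\frac{|S|}{w-1}.$$
So $V'=\bigcap_{i\in J}\ker\pi_i$ has codimension at most $|J|+|J|/(w-1)$ in $V$. Now apply the induction hypothesis to $V'$ and the points $q_i$ with $i\notin J$.
\end{proof}

\section{Families of AG zero dimensional subschemes of $\PP^N$}

\begin{thm}\label{main}
Let $Z\subset\PP^N_K$ be an AG zero-scheme of degree $d$, supported at $r$ points $q_1,\dots,q_r$. Then
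$$\trdeg_kk(q_1,\dots,q_r)\leq r+2^{N+4}d^{\,1-1/(2N)}.$$
\end{thm}

\begin{proof}
Let $w\geq2$, and let $V$ be the image of the map
$$\Der_{K_w}(K)\longrightarrow(K^N)^r,\qquad\xi\longmapsto(\xi q_{ia}).$$
Its dimension is the transcendence degree of $K_w(q_1,\dots,q_r)$ over $K_w$. By Proposition \ref{vanish}, it satisfies the hypothesis of Proposition \ref{isotropic}. Together with Proposition \ref{few} this gives
$$\trdeg_kk(q_1,\dots,q_r)\leq r+\frac r{w-1}+3\cdot2^Nw\,d^{\,1-1/N}.$$
Take $w=1+\lceil d^{1/(2N)}\rceil$, so that $w\leq3d^{1/(2N)}$. Since $r\leq d$, the last two terms add up to at most $(1+9\cdot2^N)d^{\,1-1/(2N)}$.
\end{proof}

\begin{corollary}\label{dim}
The image in $\operatorname{Sym}^d\PP^N$ of the locus of AG zero-schemes of degree $d$ has dimension at most $d+2^{N+4}d^{\,1-1/(2N)}$. The locus of reduced AG zero-schemes of degree $d$ has dimension $d+o(d)$.
\end{corollary}

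\begin{proof}
For the upper bound, apply Theorem \ref{main} at a geometric generic point of each irreducible component of the AG locus. For the lower bound, any $d$ distinct points of a line form a complete intersection.
\end{proof}

\begin{remark}
The leading term is also attained by nondegenerate schemes. For $m\geq1$, any $mN+2$ distinct points of a rational normal curve form a twisted anticanonical divisor, which is AG by \cite[Proposition 3.1]{HSS}.
\end{remark}

\begin{corollary}\label{points}
Let $W$ be a general set of $n$ points on a variety $Y\subseteq\PP^N$ of dimension $e\geq1$. Every AG zero-scheme containing $W$ has degree at least
$$en-2^{N+4}(en)^{1-1/(2N)}.$$
More precisely, its degree $d$ satisfies $en\leq d+2^{N+4}d^{\,1-1/(2N)}$.
\end{corollary}

\begin{proof}
Both inequalities are trivial for $d\geq en$. For $d<en$ the second implies the first, and by Remark \ref{generic} we may take the points of $W$ to be independent. They then generate a field of transcendence degree $en$, and Theorem \ref{main} applies.
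\end{proof}

The coefficient $e$ is optimal when $Y$ is a line or a plane. For instance, $n$ general points of a plane lie on a complete intersection of degree $2n+O(\sqrt n)$.

\section{Curves through general points}

A descending biliaison requires a curve of small regularity through the given points. As in Perrin's work \cite{P}, we study such curves through the sections of their normal bundles. The additional ingredient is Proposition \ref{isotropic}, applied to a hyperplane section.

\begin{prop}\label{curve}
Let $D\subset\PP^N_K$ be an integral curve of degree $\delta$ containing $n\geq1$ independent points of $\PP^N$. Let $\omega$ be the canonical sheaf of its normalization $\widetilde D$. Then $H^0(\widetilde D,\omega(-t))\neq0$ for some integer
$$t\geq\frac38N(N-1)\frac n\delta-3N^2 .$$
\end{prop}

\begin{proof}
Let $f:\widetilde D\to\PP^N_K$ be the natural map, and let $\cnn$ be the cokernel of $T_{\widetilde D}\to f^*T_{\PP^N}$ modulo torsion. It is a vector bundle of rank $c=N-1$. There is an inclusion $\det\cnn\subseteq\omega(N+1)$, which is an equality where $f$ is unramified. Choose points $\widetilde p_1,\dots,\widetilde p_n$ over the given points $p_1,\dots,p_n$.

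We first show that the evaluation map
\begin{equation}\label{eval}
H^0(\cnn)\longrightarrow\bigoplus_{i=1}^n\cnn|_{\widetilde p_i}
\end{equation}
is surjective. A derivation $\xi\in\Der_k(K)$ acts on $\coo_{\PP^N_K}$ through the coefficients. Since $\widetilde D$ is smooth, $\xi$ also extends locally to a derivation $\widetilde\xi$ of $\coo_{\widetilde D}$. The difference $\widetilde\xi f^*-f^*\xi$ is a $K$-linear derivation, that is, a local section of $f^*T_{\PP^N}$. Two choices of $\widetilde\xi$ differ by a vector field on $\widetilde D$, so we obtain a global section of $\cnn$. Near $\widetilde p_i$ we may choose $\widetilde\xi$ to kill a local parameter. This shows that the value of the section at $\widetilde p_i$ is the class of the vector $(\xi p_{i1},\dots,\xi p_{iN})$, in affine coordinates over $k$. These $n$ vectors can be prescribed arbitrarily because the points are independent.

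Next choose new homogeneous coordinates over $K$, so that $x_0=0$ meets $D$ transversally in a set $\Gamma$ of $\delta$ smooth points, none of them on $x_1=0$. We regard $\Gamma$ as a subset of $K^c$, with coordinates $x_a/x_1$ for $2\leq a\leq N$. Put $V_w=H^0(\cnn(-w))$, and embed $V_{w+1}$ in $V_w$ by multiplication by $x_0$. The partial derivatives with respect to $x_2,\dots,x_N$ give sections $\nu_2,\dots,\nu_N$ of $\cnn(-1)$, which form a basis at each point of $\Gamma$. The bases $x_1^{1-w}\nu_a$ of $\cnn(-w)$ at these points identify $V_w/V_{w+1}$ with a subspace of $(K^c)^\Gamma$.

Let $w\geq2$ and $2\leq j\leq c$. Take $\sigma_1,\dots,\sigma_j\in V_w$ and a form $G(x_1,\dots,x_N)$ of degree $j(w-1)-1$. For any distinct indices $a_{j+1},\dots,a_c$, the product
$$G\,\sigma_1\wedge\dots\wedge\sigma_j\wedge\nu_{a_{j+1}}\wedge\dots\wedge\nu_{a_c}$$
is a section of $(\det\cnn)(-N)\subseteq\omega(1)$. Dividing it by $x_0$, we get a differential with at most simple poles along $\Gamma$ and no other poles. Its residue at $q\in\Gamma$ is, up to a sign independent of $q$, the product of three factors: the value at $q$ of the dehomogenized $G$, the minor of $\sigma_1(q),\dots,\sigma_j(q)$ complementary to $a_{j+1},\dots,a_c$, and the nonzero constant
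$$\mu_q=\operatorname{Res}_q\frac{\nu_2\wedge\dots\wedge\nu_N}{x_0x_1}.$$
By the residue theorem, $V_w/V_{w+1}$ satisfies the hypothesis of Proposition \ref{isotropic}. Its dimension is thus at most $4\delta/3$ for $w\geq4$, and it is at most $c\delta$ for all $w$. Hence
\begin{equation}\label{upper}
\dim V_0/V_w\leq4c\delta+\tfrac43w\delta\qquad\text{for all }w\geq0 .
\end{equation}

Let $\rho_w$ be the rank of the subsheaf of $\cnn$ generated by $V_w$. The image of $V_w$ under the surjection (\ref{eval}) has dimension at most $n\rho_w$. Therefore
\begin{equation}\label{lower}
\dim V_0/V_w\geq n(c-\rho_w).
\end{equation}
In particular $\rho_0=c$. For $1\leq i\leq c$, let $w_i$ be the largest integer less than $3in/(4\delta)-3c$, or $0$ if that integer is negative. Then (\ref{upper}) and (\ref{lower}) give $\rho_{w_i}\geq c-i+1$. So we can successively choose sections in $V_{w_c},V_{w_{c-1}},\dots,V_{w_1}$ that are independent at the generic point of $\widetilde D$. Their exterior product is a nonzero section of $\omega(-t)$, where
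$$t=\sum_{i=1}^cw_i-N-1\geq\frac38c(c+1)\frac n\delta-c(3c+1)-N-1 .$$
Since $c(3c+1)+N+1\leq3N^2$, this proves the proposition.
\end{proof}

\section{General sets of points in $\PP^N$}

\begin{thm}\label{link}
Let $W$ be a general set of $n$ points on a variety $Y\subseteq\PP^N$ of dimension $e\geq1$, and let $W'$ be directly G-linked to $W$ in $\PP^N$. Then
$$\deg W'\geq(e-1)n-2^{N+4}(en)^{1-1/(2N)}.$$
If $e\geq3$ and $n\geq4^{N(N+5)}$, then $\deg W'>n$.
\end{thm}

\begin{proof}
The linking scheme contains $W$ and has degree $n+\deg W'$, so the first statement follows from Corollary \ref{points}. If $e\geq3$ and $\deg W'\leq n$, the same corollary gives
$$3n\leq2n+2^{N+4}(2n)^{1-1/(2N)}.$$
Then $(2n)^{1/(2N)}\leq2^{N+5}$, and so $n<4^{N(N+5)}$.
\end{proof}

In particular, for each $N\geq3$ there are only finitely many pairs $(n,n')$ for which general sets of $n$ and of $n'$ points of $\PP^N$ are directly linked to each other. For $N=3$ these pairs are determined in \cite{EHS}.

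Recall that $W'$ is obtained from $W$ by a strictly descending elementary biliaison if both lie on an ACM curve $C$ and $\ii_{W,C}\cong\ii_{W',C}(-a)$ for some $a\geq1$. The curve may be reducible or nonreduced.

\begin{thm}\label{bil}
Let $N\geq3$ and $n\geq4^{N(N+5)}$. No strictly descending elementary biliaison starts from a general set of $n$ points in $\PP^N$.
\end{thm}

\begin{proof}
For $N=3$ the conclusion holds for all $n\geq56$ by \cite[Theorem 7.4]{HSS}. So let $N\geq4$, and define $s$ by
$$\binom{s+N-1}{N}\leq n<\binom{s+N}{N}.$$
A general set $W$ of $n$ points has $h_W(t)=0$ for $t>s$. Suppose that $\ii_{W,C}\cong\ii_{W',C}(-a)$ as above. Since $C$ is ACM, this gives an isomorphism $I_W/I_C\cong(I_{W'}/I_C)(-a)$ of graded modules, and so
$$h_W(t)=h_C(t)+\dots+h_C(t-a+1)+h_{W'}(t-a).$$
It follows that $b(C)\leq s$, and therefore
$$\deg C\leq\binom{s+N-1}{N-1}=\frac Ns\binom{s+N-1}{N}\leq\frac{Nn}s .$$
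The ACM curves with $b(C)\leq s$ have finitely many Hilbert polynomials. By Remark \ref{generic}, we may assume that such a curve over $K$ contains $n$ independent points.

Some irreducible component $D$ of $C$, taken with its reduced structure, contains at least $(s/N)\deg D$ of these points. By Proposition \ref{curve}, the sheaf $\omega_{\widetilde D}(-t)$ has a nonzero section for some
$$t\geq\tfrac38(N-1)s-3N^2\geq\tfrac98s-3N^2 .$$
The direct image of $\omega_{\widetilde D}$ is a subsheaf of $\omega_D\subseteq\omega_C$, so $H^0(\omega_C(-t))\neq0$. For an ACM curve this implies $t\leq b(C)-2$ \cite[Proposition 2.1]{HSS}. Thus $t<s$, which gives $s<24N^2$. But then $n<(s+N)^N\leq(25N^2)^N\leq4^{N(N+5)}$, a contradiction.
\end{proof}

We turn to chains of links. The trace of a differential form is additive in the cycle, so it can be followed from one link to the next.

\begin{thm}\label{chain}
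Let $W$ be a general set of $n$ points on a variety $Y\subseteq\PP^N$ of dimension at least $2$. Let $W=W_0,W_1,\dots,W_l$, with $l\geq1$, be zero-schemes in $\PP^N$ such that $W_{i-1}$ and $W_i$ are linked by an AG scheme $Z_i$ of degree $d_i$. If $W_l$ is AG, then
$$\sum_{i=1}^ld_i^{\,1-1/N}\geq\frac n{2^{N+4}}.$$
\end{thm}

\begin{proof}
A chain violating the inequality has bounded length and bounded degrees. By Remark \ref{generic}, we may therefore work over $K$ with a set $W$ of independent points $p_1,\dots,p_n$. Choose coordinates over $k$ such that all the $Z_i$ miss $x_0=0$, and such that the affine coordinates $x_1,x_2$ are algebraically independent on $Y$.

Let $L\subseteq K$ be the field generated by $K_2(Z_1),\dots,K_2(Z_l)$ and $K_2(W_l)$, and put $\tau=\trdeg_kL$. Since $\deg W_l\leq d_l$, Proposition \ref{few} gives
$$\tau\leq12\cdot2^N\sum_{i=1}^ld_i^{\,1-1/N}.$$
For a zero-cycle in $K^N$ define
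$$\Phi\Bigl(\sum\mu_iq_i\Bigr)=\sum\mu_i\,\dd q_{i1}\wedge\dd q_{i2}\ \in\ \textstyle\bigwedge^2\Omega_{K/L}.$$
By Proposition \ref{vanish} with $w=j=2$ and $g=1$, the map $\Phi$ vanishes on each $[Z_i]$ and on $[W_l]$. Since
$$[W]=[Z_1]-[Z_2]+\dots+(-1)^{l-1}[Z_l]+(-1)^l[W_l],$$
we get $\Phi([W])=0$.

The map $\Der_k(K)\to K^{2n}$, $\xi\mapsto(\xi p_{i1},\xi p_{i2})_i$, is surjective because these $2n$ coordinates are algebraically independent. The image of $\Der_L(K)$ therefore has codimension at most $\tau$. The equation $\Phi([W])=0$ says that this image is isotropic for the standard symplectic form on $K^{2n}$. Hence $\tau\geq n$, and the theorem follows.
\end{proof}

\begin{example}\label{sharp}
We check that the link of \cite[Lemma 2.1]{MN} attains the bound up to a constant. Let $N\geq3$, let $Y$ be the hyperplane $x_0=0$, and let $S$ be the homogeneous coordinate ring of a general set $W$ of $n\geq2$ points of $Y$. It agrees with its normalization $\widetilde S=k[u]^n$ in degrees at least $b=b(W)$, and $b=O(n^{1/(N-1)})$.

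The graded canonical module of $S$ is a fractional ideal $\Omega\supseteq u\widetilde S$ that is zero in degrees below $1-b$. So $\mathfrak a=u^{2b}\Omega$ is a proper ideal of $S$ of colength at most $(2b+1)n$. In the coordinate ring $S[x_0]$ of the cone over $W$, the ideals generated by $\mathfrak a$ and by $x_0\mathfrak a$ are both isomorphic to twists of the canonical module. They define AG zero-schemes $W_1$ and $Z_1$, and $Z_1$ links $W$ to $W_1$. Here $d_1\leq(2b+2)n$, so $d_1^{\,1-1/N}=O(n)$. Thus the exponent in Theorem \ref{chain} cannot be lowered.
\end{example}

\section{Conclusion}

We have found the asymptotic dimension of the locus of AG sets of points in every projective space. The bound of one parameter per point explains the difference between the plane and higher dimensions. A descending link of $n$ general points needs an AG scheme of degree less than $2n$ whose points carry $Nn$ parameters, and for large $n$ there is room for this only if $N\leq2$. Theorem \ref{chain} shows that an obstruction persists along every chain of links, even though the points are glicci.

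Some quantitative questions are not settled here. The least degree of an AG zero-scheme containing $n$ general points of $\PP^N$ is at least $(N-o(1))n$ by Corollary \ref{points}. It is at most $(N!+o(1))n$, as one sees from complete intersections of hypersurfaces of equal degree. We have not determined the correct constant for $N\geq3$. We have also made no effort to optimize the threshold $4^{N(N+5)}$, which for $N=3$ is far above the value $56$ of \cite{HSS}. Finally, Example \ref{sharp} uses points in a hyperplane. It would be interesting to know whether $n$ general points of $\PP^N$ itself can be joined to a complete intersection by a chain with $\sum d_i^{\,1-1/N}=O(n)$.

\begin{thebibliography}{99}

\bibitem{AL} B. Ang\'eniol and M. Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, Paris, 1989.

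\bibitem{CG} S.-S. Chern and P. Griffiths, \emph{An inequality for the rank of a web and webs of maximum rank}, Ann. Scuola Norm. Sup. Pisa (4) 5 (1978), 539--557.

\bibitem{EHS} D. Eisenbud, R. Hartshorne and F.-O. Schreyer, \emph{Twenty points in $\PP^3$}, arXiv:1212.1841.

\bibitem{H} R. Hartshorne, \emph{Some examples of Gorenstein liaison in codimension three}, Collect. Math. 53 (2002), 21--48.

\bibitem{HSS} R. Hartshorne, I. Sabadini and E. Schlesinger, \emph{Codimension $3$ arithmetically Gorenstein subschemes of projective $N$-space}, Ann. Inst. Fourier 58 (2008), 2037--2073; arXiv:math/0611478.

\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{KMMNP} J. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel and C. Peterson, \emph{Gorenstein liaison, complete intersection liaison invariants and unobstructedness}, Mem. Amer. Math. Soc. 154 (2001), no. 732.

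\bibitem{KLR} M. Kreuzer, L. N. Long and L. Robbiano, \emph{Computing subschemes of the border basis scheme}, arXiv:1910.09426.

\bibitem{LP} B. Lovitz and F. Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, arXiv:2103.15633.

\bibitem{M} J. Migliore, \emph{Introduction to liaison theory and deficiency modules}, Progress in Math. 165, Birkh\"auser, 1998.

\bibitem{MN} J. Migliore and U. Nagel, \emph{Glicci ideals}, Compos. Math. 149 (2013), 1583--1591; arXiv:1208.6517.

\bibitem{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{P} D. Perrin, \emph{Courbes passant par $m$ points g\'en\'eraux de $\PP^3$}, M\'em. Soc. Math. France 28--29 (1987).

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem{So} S. Somasundaram, \emph{Gorenstein linkage of ideals and doubly layered filtrations of MCM modules}, arXiv:2611.21901.

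\bibitem{BL} A. Taveira Blomenhofer and B. Lovitz, \emph{Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions}, arXiv:2608.21562.

\end{thebibliography}

\end{document}
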